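# Missing sums and differences in dilated polytopes: a trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Kulkarni, Miller, Moon, Wellens and Wilcox considered a random subset of the lattice points of a dilated polytope nP. They proved that it has prescribed numbers of missing sums and differences with probability bounded below if and only if P is locally point symmetric. We determine the asymptotic behaviour for every lattice polytope. In the locally point symmetric case the probabilities converge, as they conjectured. Otherwise the probability of missing few sums and differences is either exp(−(γ+o(1))n^κ) or exp(−Θ(n^κ log log n)). Both κ and the choice between the two forms are read off from the antipodal faces of P. We also disprove their conjecture on sum-dominant sets and prove a corrected version.

## 1. Introduction

Let $P\subset\mathbb R^D$ be a convex polytope with vertices in $\mathbb Z^D$. Passing to its affine hull, we assume $\dim P=D\ge1$. Let $A$ be a uniformly random subset of $X=X_n=nP\cap\mathbb Z^D$, and put
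$$S_n=|(X+X)\setminus(A+A)|,\qquad \Delta_n=|(X-X)\setminus(A-A)|,$$
$$\rho_n^{s,d}=\Pr(S_n=s,\ \Delta_n=2d).$$
A finite set $B$ is *sum-dominant* if $|B+B|>|B-B|$, and *balanced* if $|B+B|=|B-B|$.

For a face $F$, let $V_F$ be the linear span of $F-F$, and let $K_F$ be the cone generated by $P-F$. The polytope is *locally point symmetric* if its vertices fall into pairs $v,v^*$ with $K_{v^*}=-K_v$.

### Previous results

For intervals, Martin and O'Bryant [9] showed that a positive proportion of sets are sum-dominant. Hegarty [6] proved that $\liminf\rho_n^{s,d}>0$, and Zhao [11] proved that both proportions converge. Finer one-dimensional results appear in [5, 8, 10].

In higher dimensions, the best result I know is the main theorem of Do, Kulkarni, Miller, Moon, Wellens and Wilcox.

> **[3, Theorem 1.7].** For fixed $s,d\ge0$, we have $\liminf_n\rho_n^{s,d}>0$ if and only if $P$ is locally point symmetric.

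For all other polytopes they obtain $\rho_n^{s,d}=O(n^d2^{-n})$. They make two conjectures in their Section 6:

- $\rho_n^{s,d}$ converges when $P$ is locally point symmetric.
- The proportion of sum-dominant subsets of $X_n$ tends to $0$ if and only if $P\cap\mathbb Z^D$ is not balanced (Conjecture 6.1).

Kim and Miller [7] later gave explicit constructions in higher dimensions. I know of no later progress on these conjectures or on the rate of decay.

### New results

For a linear functional $u$, let $P^u$ be the face on which $u$ is maximal; thus $P^0=P$. Call $(F,G)=(P^u,P^{-u})$ an *antipodal pair*. Call it a *transversal pair* if also $V_F\cap V_G=0$. Define
$$\kappa=\kappa(P)=\max\{\dim F:(F,G)\text{ is a transversal pair}\}.$$
Call $P$ *critical* if $\kappa\ge1$ and some antipodal pair satisfies
$$\dim F=\dim G=\kappa+1,\qquad \dim(V_F\cap V_G)=1.\tag{1}$$

**Theorem 1.**

**(a)** We have $\kappa=0$ if and only if $P$ is locally point symmetric. In that case there are positive numbers $\rho^{s,d}$ with sum $1$, and a constant $c>0$, such that
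$$\sum_{s,d}|\rho_n^{s,d}-\rho^{s,d}|=O(e^{-cn}).$$

**(b)** If $\kappa\ge1$ and $P$ is not critical, there is $\gamma=\gamma(P)\in(0,\infty)$ such that, whenever $0\le m_n=o(n^\kappa/\log n)$,
$$\Pr(S_n+\Delta_n\le m_n)=\exp\big(-(\gamma+o(1))\,n^\kappa\big).$$

**(c)** If $P$ is critical, then for the same sequences $m_n$,
$$\Pr(S_n+\Delta_n\le m_n)=\exp\big(-\Theta(n^\kappa\log\log n)\big).$$

Parts (b) and (c) bound every $\rho_n^{s,d}$ from above and are sharp for $\rho_n^{0,0}$. A matching lower bound cannot hold for each individual $(s,d)$, since $\rho_n^{1,0}=0$ for the standard triangle (Section 7). I do not determine a leading constant in (c).

**Proposition 2.** In dimension $D$, case (b) occurs exactly for $1\le\kappa\le D-1$, and case (c) occurs exactly for $1\le\kappa\le(D-2)/2$.

So the factor $\log\log n$ first appears in dimension four. One example is the prism over a truncated tetrahedron.

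**Theorem 3.** Let $\rho_n$ be the proportion of sum-dominant subsets of $X_n$.

**(a)** If $P$ is centrally symmetric, then $\rho_n$ converges exponentially fast to a positive limit.

**(b)** Otherwise $\rho_n=\exp(-\Theta(n^D))$.

**(c)** There is a lattice polytope that is not centrally symmetric but whose set of lattice points is balanced.

Thus Conjecture 6.1 of [3] is false as stated. It becomes true when "$P\cap\mathbb Z^D$ is not balanced" is replaced by "$P$ is not centrally symmetric".

## 2. Preliminaries

Throughout, $n$ is large. Positive constants $c,C$ depend only on $P$ and may change from line to line. Let $\Sigma_j$ be the union of the faces of $nP$ of dimension at most $j$. For $t\ge1$, there are $O(n^jt^D)$ lattice points within distance $t$ of $\Sigma_j$.

### Probability

Write $\operatorname{cost}(E)=-\log\Pr(E)$. Harris's inequality [4] says that increasing events are positively correlated under a product measure. Hence cost is subadditive on intersections of increasing events. In particular, if increasing events $E_j$ fail with probabilities $q_j\le3/4$, then
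$$\operatorname{cost}\Big(\bigcap_j E_j\Big)\le4\sum_j q_j.\tag{2}$$

A *representation* of a sum or difference is an ordered pair in $X^2$ producing it. Each representation shares a point with at most two others, so among $r$ representations at least $r/3$ are pairwise disjoint. Therefore
$$\Pr(\text{a given sum or difference with }r\text{ representations is missing})\le(3/4)^{r/3}.\tag{3}$$

### Geometry

**Lemma 4.** Let $(F,G)$ be antipodal and put $L=V_F\cap V_G$. There is a transversal pair $(F_0,G_0)$ with $\dim F_0=\dim F-\dim L$ and $\dim G_0=\dim G-\dim L$. In particular, $\dim F-\dim L\le\kappa$.

*Proof.* Choose a functional $w$ on $L$ that does not vanish identically on any nonzero subspace $V_{F'}\cap L$, where $F'$ is a face of $P$. Among its extensions $w_1$ to $V_F$, choose one for which $F_0=F^{w_1}$ has the largest dimension. Since $w_1$ vanishes on $V_{F_0}$, we have $V_{F_0}\cap L=0$.

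Suppose $V_{F_0}+L\ne V_F$. Take a nonzero functional $\phi$ on $V_F$ vanishing on $V_{F_0}+L$. Choose its sign so that some vertex of $F$ has a larger $\phi$-value than $F_0$. As $t$ increases from $0$, the face $F^{w_1+t\phi}$ first changes by becoming strictly larger. This contradicts maximality, so $V_F=V_{F_0}\oplus L$.

Similarly, $w$ has an extension $w_2$ to $V_G$ such that $G_0=G^{-w_2}$ satisfies $V_G=V_{G_0}\oplus L$. Since $w_1$ and $w_2$ agree on $L$, they have a common extension $\tilde w$ to $\mathbb R^D$. If $(F,G)=(P^u,P^{-u})$, then $u+\varepsilon\tilde w$ defines the pair $(F_0,G_0)$ for small $\varepsilon>0$. Finally, $V_{F_0}\cap V_{G_0}\subset V_{F_0}\cap L=0$. ∎

Write the facet inequalities of $P$ as $u_i(x)\le\beta_i$, with integer coefficients. Then $K_F$ is defined by $u_i\le0$ for the facets containing $F$. For $x\in nP$, define the *slacks* $\sigma_i(x)=n\beta_i-u_i(x)$. Let $F_I$ be the intersection of the facets indexed by $I$, with $F_\emptyset=P$.

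**Lemma 5.**

(i) If $x\in nP$ and $\sum_{i\in I}\sigma_i(x)<n$, then $F_I\ne\emptyset$ and $\operatorname{dist}(x,nF_I)\le C\sum_{i\in I}\sigma_i(x)$.

(ii) Suppose $\dim F\ge1$ and $x\in nF$ has distance $t$ from the relative boundary of $nF$. Then $\sigma_i(x)\ge ct$ for each facet not containing $F$. Consequently, in a ball of radius $ct$ about $0$, the set $nP-x$ agrees with $K_F$, and $nF-x$ agrees with $V_F$.

*Proof.* Write $x=\sum_v\lambda_vv$ over the vertices of $P$, with $\lambda_v\ge0$ and $\sum\lambda_v=n$. By integrality, each vertex outside $F_I$ contributes at least $\lambda_v$ to $\sum_I\sigma_i(x)$. So some vertex lies in $F_I$, and moving the outside weight to it proves (i).

For (ii), the claim is clear if $\sigma_i(x)\ge n$. Otherwise apply (i) to the facets containing $F$ together with facet $i$. ∎

The hyperplanes $u_i=0$ divide $\mathbb R^D$ into finitely many closed rational cones. Fix a finite set $\Gamma\subset\mathbb Z^D\setminus\{0\}$ containing generators of each cone. It has the following property, which is standard in integer programming (see [2]).

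> **(★)** Every $w\in\mathbb R^D$ can be written as $\sum_{g\in\Gamma}\lambda_gg$ with $\lambda_g\ge0$, in such a way that $u_i(\sum\mu_gg)$ lies between $0$ and $u_i(w)$ for all $i$ whenever $0\le\mu_g\le\lambda_g$.

We also include in $\Gamma$ the finitely many vectors specified in the proof of Lemma 8. They depend only on $P$, and adding them preserves (★).

For $x,y\in X$, let $h(x,y)$ be the largest $h\ge1$ such that, for some $g\in\Gamma$, we have $x+jg,\ y+jg\in X$ for all $0\le j<h$.

**Lemma 6.** Let $x,y\in X$ and $h=h(x,y)$.

(i) The difference $x-y$ has at least $h$ representations. Every representation $(x+w,y+w)$ has $|w|\le Ch$.

(ii) Some transversal pair $(F,G)$ satisfies $\operatorname{dist}(x,nF)\le Ch$ and $\operatorname{dist}(y,nG)\le Ch$.

(iii) If the sum $x+y$ has $r$ representations, then $x$ and $y$ are within $Cr$ of the same vertex of $nP$.

*Proof.* (i) The first claim is immediate. For the second, decompose $w$ by (★). Then $x+jg,\ y+jg\in X$ for all integers $0\le j\le\lambda_g$, so each $\lambda_g<h$.

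(ii) Let $B=\max_{i,\,g\in\Gamma}|u_i(g)|$, and put
$$I=\{i:\sigma_i(x)<Bh\},\qquad J=\{i:\sigma_i(y)<Bh\}.$$
The claim is trivial if $h\ge cn$. So by Lemma 5 we may assume that $F_I$ and $F_J$ are nonempty, and that $x$ and $y$ are within $Ch$ of $nF_I$ and $nF_J$ respectively.

Suppose some $w\ne0$ has $u_i(w)\le0$ for all $i\in I\cup J$. By (★), so does some $g\in\Gamma$. Then $x+jg,\ y+jg\in X$ for $0\le j\le h$, a contradiction.

Hence the $u_i$ with $i\in I\cup J$ generate the whole dual space as a cone. This gives a relation
$$\sum_{i\in I}\alpha_iu_i+\sum_{j\in J}\alpha'_ju_j=0$$
with all coefficients positive. For $u=\sum_I\alpha_iu_i$ we have $(P^u,P^{-u})=(F_I,F_J)$. A vector in $V_{F_I}\cap V_{F_J}$ is annihilated by all these $u_i$, so it is zero.

(iii) Repeat this argument with $r$ in place of $h$, using the representations $(x+jg,y-jg)$. Now the $u_i$ for $i\in I$ and the $-u_j$ for $j\in J$ generate the dual space as a cone. Thus $F_I=P^u=F_J$ for some $u$, and this face is a vertex. ∎

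## 3. Proof of Theorem 1(a)

Suppose $P$ is locally point symmetric, and let $v$ be a vertex of $P^u$. Then $v^*\in P^{-u}$, and both $V_{P^u}$ and $V_{P^{-u}}$ equal the span of $K_v\cap\ker u$. Hence $\kappa=0$.

Conversely, suppose $\kappa=0$. If $P^u$ is a vertex, then $(P^{-u},P^u)$ is transversal, so $P^{-u}$ is a vertex too. The set of such $u$ is therefore symmetric about $0$. Its connected components are the interiors of the normal cones of the vertices, so negation pairs up these cones. Taking polars gives local point symmetry.

For convergence we follow the fringe idea of [9, 11]. Let $\Lambda_v=K_v\cap\mathbb Z^D$. Form independent random sets $B_v\subset\Lambda_v$ by including each point independently with probability $1/2$. Put
$$S=\sum_v|\Lambda_v\setminus(B_v+B_v)|,\qquad \Delta=\sum_v|\Lambda_v\setminus(B_v-B_{v^*})|.$$
The terms of $\Delta$ for $v$ and $v^*$ are equal.

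The set $X-nv$ is contained in $\Lambda_v$ and agrees with it in a ball of radius $cn$. Couple $A$ with the $B_v$ so that $A-nv$ and $B_v$ agree in this ball, for every $v$.

As $K_v$ is pointed, a decomposition $k=a+b$ with $a,b\in\Lambda_v$ has $|a|,|b|\le C|k|$. Fix a small $\varepsilon>0$. For $|k|\le\varepsilon n$, these decompositions correspond exactly to the representations of the sum $2nv+k$. They also correspond exactly to the representations of the difference $n(v-v^*)+k$. Different vertices give different sums and differences here, since the points $v-v^*$ are distinct vertices of $P-P$.

The transversal pairs are the pairs $(v,v^*)$. So by Lemma 6, every other sum or difference has at least $cn$ representations. Also, fixing $k$ and letting $n\to\infty$ in Lemma 6(iii) shows that each $k\in\Lambda_v$ has at least $c|k|$ decompositions.

Apply (3) and a union bound in both models. Outside an event of probability $O(e^{-cn})$, all missing elements correspond to some $k$ with $|k|\le\varepsilon n$, and then $(S_n,\Delta_n)=(S,\Delta)$. This proves the stated convergence with
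$$\rho^{s,d}=\Pr(S=s,\ \Delta=2d).$$
These limits are positive by [3, Theorem 1.7]. ∎

## 4. Lower bounds on the cost

In Sections 4–6 we assume $\kappa\ge1$. Let $E_n$ be the event $\Delta_n=0$.

By Lemma 6(iii), only $O(r^D)$ sums have at most $r$ representations. So (2) and (3) give $\operatorname{cost}(S_n=0)=O(1)$. Also, a set missing at most $m$ differences can be made to satisfy $E_n$ by adding at most $2m$ points. Hence
$$c\Pr(E_n)\le\Pr(S_n+\Delta_n\le m)\le(|X|+1)^{2m}\Pr(E_n).$$
It therefore suffices to prove (b) and (c) for $\Pr(E_n)$.

Let $(F,G)=(P^u,P^{-u})$. Applying $u$ shows that every representation of a difference in $nF-nG$ lies in $nF\times nG$. If the pair is transversal, the representation is unique, so $E_n$ forces $nF\cap\mathbb Z^D\subset A$. Taking $\dim F=\kappa$ gives
$$\operatorname{cost}(E_n)\ge cn^\kappa.\tag{4}$$

The extra factor for critical polytopes comes from the next lemma. Its proof adapts the disjoint-shifts argument used to bound non-overlapping codes (see [1]).

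**Lemma 7.** Let $\mu$ be the uniform measure on subsets of $[T]=\{0,\dots,T-1\}$. Suppose families $\mathcal U,\mathcal W$ of such subsets satisfy $U+W\supset[T]$ for all $U\in\mathcal U$ and $W\in\mathcal W$. Then $\mu(\mathcal U)\mu(\mathcal W)\le1/(T+1)$.

*Proof.* Let $Z\subset\mathbb Z$ contain each integer independently with probability $1/2$. Let $\mathcal E_p$ be the event
$$\{i\in[T]:p+i\in Z\}\in\mathcal U\quad\text{and}\quad\{j\in[T]:p-1-j\notin Z\}\in\mathcal W.$$
It has probability $\mu(\mathcal U)\mu(\mathcal W)$.

Suppose $\mathcal E_p$ and $\mathcal E_q$ both hold, with $0\le p<q\le T$. Then $q-1-p=i+j$ for some $i,j$ with $p+i\in Z$ and $q-1-j\notin Z$. These two integers are equal, a contradiction. So $\mathcal E_0,\dots,\mathcal E_T$ are disjoint. ∎

Now let $(F,G)$ satisfy (1), and let $v$ be a primitive lattice vector spanning $V_F\cap V_G$. The faces $F$ and $G$ are distinct and antipodal, hence disjoint.

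The face $nF$ contains a $(\kappa+1)$-dimensional lattice box of side $cn$ with one edge direction $v$. So we can choose $N=\lfloor cn^\kappa\rfloor$ lines parallel to $v$, each containing at least $T=\lfloor\log_2N\rfloor$ lattice points of $nF$. Choose $N$ such lines for $nG$ as well.

Order each line in the direction $v$. On each line of the first family, let $x$ be the first lattice point of $nF$. On each line of the second family, let $y$ be the last lattice point of $nG$. The $2N$ sets
$$U_x=\{i\in[T]:x+iv\in A\},\qquad W_y=\{j\in[T]:y-jv\in A\}$$
are independent and uniform.

For $t\in[T]$, the representations of $x-y+tv$ are exactly the pairs $(x+iv,\,y-jv)$ with $i,j\ge0$ and $i+j=t$. Thus $E_n$ implies $U_x+W_y\supset[T]$ for all $x,y$.

There are at most $2^{2\cdot2^T}\le4^N$ pairs of families $(\mathcal U,\mathcal W)$ as in Lemma 7. For each of them, the probability that all $U_x\in\mathcal U$ and all $W_y\in\mathcal W$ is at most $(T+1)^{-N}$. So for critical $P$,
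$$\operatorname{cost}(E_n)\ge N\log\frac{T+1}{4}\ge cn^\kappa\log\log n.\tag{5}$$

## 5. Progressions of representations

There can be about $n^{2\kappa}$ uniquely represented differences, so applying (2) to the differences one at a time is too wasteful. Instead we reduce to the condition that $A$ meets certain arithmetic progressions near $\Sigma_\kappa$. The next lemma is the main step, and it uses the maximality of $\kappa$.

**Lemma 8.** Let $(F,G)$ be a transversal pair with $\dim F=\dim G=\kappa$. Suppose that
$$\mathcal R(z)=\{(a,b)\in K_F\times K_G:a-b=z\}$$
contains a lattice point. Then there are a lattice point $(a,b)$, a vector $g\in\Gamma$ and an integer $\ell\ge1$ with the following properties.

(i) $(a+jg,\,b+jg)\in\mathcal R(z)$ for $0\le j<\ell$.

(ii) The set $\mathcal R(z)$ lies within distance $C\ell$ of $V_F\times V_G$, and its diameter is at most $C\min(\ell,|z|)$.

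(iii) Either $\operatorname{dist}(b,V_G)\le C$ or $\operatorname{dist}(a,V_F)\le C$. If $P$ is not critical, we may add $g\in V_G$ to the first alternative and $g\in V_F$ to the second.

*Proof.* Choose an integral $u$ with $(F,G)=(P^u,P^{-u})$, and put $t=-u(z)\ge0$. We have $-u(a)\ge c\operatorname{dist}(a,V_F)$ on $K_F$, and $u(b)\ge c\operatorname{dist}(b,V_G)$ on $K_G$. Hence $\mathcal R(z)$ lies within $Ct$ of $V_F\times V_G$.

Two points of $\mathcal R(z)$ differ by some $(w,w)$ with $w$ within $Ct$ of both $V_F$ and $V_G$. Transversality gives $|w|\le Ct$. Since $t\le C|z|$, property (ii) holds as soon as $\ell\ge ct$.

*Step 1: extreme rays.* Let $V=V_F\oplus V_G$, and let $\pi$ be the quotient map by $V$. Note that $u$ vanishes on $V$. The cone $K_F-K_G$ is the tangent cone of $P-P$ along its face $F-G$. So $\pi(K_F-K_G)$ is pointed, and its extreme rays correspond to the $(2\kappa+1)$-dimensional faces of $P-P$ containing $F-G$.

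Each such face is $F'-G'$ for an antipodal pair with $F'\supset F$ and $G'\supset G$. The corresponding ray contains $\pi(F'-F)$ and $\pi(G-G')$. Lemma 4 gives
$$2\kappa+1-\dim G'=\dim F'-\dim(V_{F'}\cap V_{G'})\le\kappa.$$
So $\dim G'\ge\kappa+1$, and likewise $\dim F'\ge\kappa+1$.

Let $e$ be the point of the ray with $u(e)=-1$, and put
$$\mathcal A_e=\{a\in\operatorname{cone}(F'-F):u(a)=-1\},\qquad \mathcal B_e=\{b\in\operatorname{cone}(G'-G):u(b)=1\}.$$
Since $F'\ne F$ and $G'\ne G$, these rational polyhedra are nonempty, of dimensions $\dim F'-1$ and $\dim G'-1$. They are invariant under translation by $V_F$ and $V_G$ respectively. Their images under $\pi$ are $\{e\}$ and $\{-e\}$.

*Step 2: a long segment.* Write $\pi(z)=\sum_e t_ee$ with $t_e\ge0$. Then $\sum t_e=t$, so we can fix $e$ with $t_e\ge ct$. Exchanging $F$ and $G$ and negating $z,u$ if necessary, assume that $\dim F'\ge\dim G'$ for this ray. Choose $a_e\in\mathcal A_e$ and a rational vector $g_0\ne0$, depending only on $F,G,e$, as follows.

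- Suppose $\dim F'\ge\kappa+2$. Take rational $a_e,a'\in\mathcal A_e$ with $a'-a_e\notin V_F$. Since $a'-a_e\in V$, we may translate $a'$ by an element of $V_F$ so that $g_0=a'-a_e$ lies in $V_G$.
- Otherwise $(F',G')$ satisfies (1), so $P$ is critical. Take rational $a_e\in\mathcal A_e$ and $b_e\in\mathcal B_e$. Since $a_e+b_e\in V$, we may translate them so that $a_e+b_e=0$. Put $g_0=b_e$.

In both cases $a_e+g_0\in K_F$ and $g_0\in K_G$. Let $g$ be a fixed positive multiple of $g_0$ in $\mathbb Z^D$. These are the extra vectors included in $\Gamma$.

For each other ray $e'$, choose any $a_{e'}\in\mathcal A_{e'}$. Summing over all rays, we have $z=\sum t_{e'}a_{e'}+f-b^*$ for some $f\in V_F$ and $b^*\in V_G$. Put $a^*=z+b^*$. Then $(a^*+\tau g_0,\,b^*+\tau g_0)\in\mathcal R(z)$ for $0\le\tau\le t_e$. Thus, for some $t'\ge ct$,
$$(a^*+\tau g,\ b^*+\tau g)\in\mathcal R(z)\qquad(0\le\tau\le t').$$

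*Step 3: rounding.* We use the proximity argument of [2]. Let $(a^0,b^0)$ be a lattice point of $\mathcal R(z)$. Apply (★) to $a^*-a^0=b^*-b^0$ and round every coefficient down. This gives a lattice point $(a,b)\in\mathcal R(z)$ within $C$ of $(a^*,b^*)$, which proves (iii).

Each inequality defining $\mathcal R(z)$ has the form $u_i(a)\le0$ or $u_i(b)\le0$. If $u_i(g)\le0$, moving along $g$ preserves it. If $u_i(g)\ge1$, its slack is at least $t'u_i(g)$ at $(a^*,b^*)$, hence at least $(t'-C)u_i(g)$ at $(a,b)$. So (i) holds with $\ell=\max(1,\lfloor t'-C\rfloor)\ge ct$. ∎

From now on let $T=\lceil C\log n\rceil$, with $C$ large. By (3) and Lemma 6(i), the increasing event
$$x-y\in A-A\quad\text{whenever }h(x,y)>T\tag{6}$$
has probability at least $1/2$.

Let $\mathcal N(t)$ be the set of points of $X$ within distance $t$ of $\Sigma_\kappa$. Let $Y$ be the set of points of $X$ within distance $2T^2$ of $\Sigma_{\kappa-1}$. Then $|\mathcal N(t)|=O(n^\kappa t^D)$ for $t\ge1$, and $|Y|=o(n^\kappa)$.

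**Lemma 9.** There is a constant $C_0\ge1$ with the following property. Suppose $h=h(x,y)\le T$. Then there are $g\in\Gamma$, an integer $\ell$ with $h/C_0\le\ell\le C_0T$, and points $p,q$ with $p-q=\pm(x-y)$, such that
$$p+jg,\ q+jg\in\mathcal N(C_0\ell)\qquad(0\le j<\ell)$$
and at least one of the following holds:

- (α) $q+jg\in Y\cup\mathcal N(C_0)$ for all $0\le j<\ell$;
- (β) $P$ is critical and $q\in\mathcal N(C_0)$.

*Proof.* If $x$ or $y$ is within $T^2$ of $\Sigma_{\kappa-1}$, call that point $q$ and the other $p$. Take $\ell=h$, and take $g$ from the definition of $h$. Lemma 6(ii) places both progressions in $\mathcal N(C\ell)$. The progression starting at $q$ lies in $Y$, so (α) holds.

Otherwise both faces in Lemma 6(ii) have dimension $\kappa$. Choose lattice points $x_0\in nF$ and $y_0\in nG$ within $CT$ of $x$ and $y$. They are at distance at least $T^2/2$ from $\Sigma_{\kappa-1}$. So Lemma 5(ii) applies at both points, in balls of radius $cT^2$.

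Apply Lemma 8 to $z=(x-x_0)-(y-y_0)$. The set $\mathcal R(z)$ contains $(x-x_0,\,y-y_0)$ and has diameter at most $C|z|\le CT$, so it lies inside those balls. Its lattice points, translated by $(x_0,y_0)$, are therefore exactly the representations of $x-y$.

In particular, $\ell\le CT$ and $h-1\le\operatorname{diam}\mathcal R(z)\le C\ell$. Take $(p,q)=(x_0+a,\,y_0+b)$ in the first alternative of Lemma 8(iii), and the reverse order in the second. The remaining claims are Lemma 8(ii) and (iii). ∎

## 6. Proof of Theorem 1(b) and (c)

### The critical case

We force runs of logarithmic length and forbid gaps of that length, as in the Gilbert–Levenshtein construction of non-overlapping codes (see [1]). Put $\lambda=\lceil D\log_2T\rceil=O(\log\log n)$. Impose (6) and the following three increasing events. The costs of the last two are bounded using (2).

1. $A$ contains $Y$, and it contains every point $q+jg\in X$ with $q\in\mathcal N(C_0)$, $g\in\Gamma$ and $0\le j<\lambda$. The cost is $O(n^\kappa\lambda)$.
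2. For each $1\le\ell\le\lambda$, the set $A$ meets every $\ell$-term progression in $\mathcal N(C_0\ell)$ with step in $\Gamma$. The cost is $O(n^\kappa\sum_\ell\ell^D2^{-\ell})=O(n^\kappa)$.
3. $A$ meets every $\lambda$-term progression in $\mathcal N(C_0^2T)$ with step in $\Gamma$. The cost is $O(n^\kappa T^D2^{-\lambda})=O(n^\kappa)$.

Suppose $h(x,y)\le T$, and apply Lemma 9. By event 1, we have $q+jg\in A$ for all $0\le j<\min(\ell,\lambda)$. By event 2 or 3, we have $p+jg\in A$ for one such $j$. Since $A-A$ is symmetric, $x-y\in A-A$.

So these events imply $E_n$, and $\operatorname{cost}(E_n)=O(n^\kappa\log\log n)$. Together with (5), this proves (c).

### The non-critical case

Let $E_{n,H}$ be the increasing event that $x-y\in A-A$ whenever $h(x,y)\le H$.

**Lemma 10.** Suppose $P$ is not critical. For every $\varepsilon>0$ there is an integer $H$ such that, for large $n$,
$$\operatorname{cost}(E_{n,H})\le\operatorname{cost}(E_n)\le\operatorname{cost}(E_{n,H})+\varepsilon n^\kappa.$$

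*Proof.* The first inequality is clear. Fix an integral functional $\phi$ that is nonzero on every $g\in\Gamma$, and a prime $\nu>\max_\Gamma|\phi(g)|$. Put $H=\lceil C_0\nu^2\rceil$.

Partition $Y\cup\mathcal N(C_0)$ into $\nu$ classes according to $\phi\bmod\nu$, and let $Z$ be a smallest class. Impose (6) and the following increasing events:

- $Z\subset A$;
- for each $\ell\ge\nu^2$, the set $A$ meets every $\lfloor\ell/\nu\rfloor$-term progression in $\mathcal N(C_0\ell)$ with step $\nu g$, where $g\in\Gamma$.

By (2), their total cost is at most
$$\log2+Cn^\kappa\Big(\frac1\nu+\sum_{\ell\ge\nu^2}\ell^D2^{-\lfloor\ell/\nu\rfloor}\Big).$$
This is below $\varepsilon n^\kappa$ if $\nu$ is chosen large enough.

Suppose $H<h(x,y)\le T$. Lemma 9 gives alternative (α) with $\ell\ge\nu^2$. The indices $0\le j<\ell$ with $q+jg\in Z$ are those in one residue class modulo $\nu$. By the second event, $p+jg\in A$ for one of them. So the imposed events and $E_{n,H}$ together imply $E_n$. ∎

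**Lemma 11.** For each fixed integer $H\ge1$, the ratio $\operatorname{cost}(E_{n,H})/n^\kappa$ has a finite limit.

*Proof.* We write $E_{n,H}$ as a union of boundedly many events defined by local conditions, and then tile the $\kappa$-dimensional faces.

*Local conditions.* Let $\mathbb B$ be the ball of radius $M=CH$ about $0$, with $C$ large. The *view* at $x\in X$ is the pair
$$(U,B)=\big((X-x)\cap\mathbb B,\ (A-x)\cap\mathbb B\big),$$
and $U$ is its *shape*.

For large $n$, Lemma 5(i) gives a vertex $v$ of $P$ lying on all facets with $\sigma_i(x)\le M\|u_i\|$. Then $x+v\in X_{n+1}$ has the same shape as $x\in X_n$. The set of shapes that occur is therefore eventually nondecreasing in $n$, hence eventually constant. We consider only views with these shapes.

Call two views $(U,B)$ and $(U',B')$ *compatible* if
$$B\cap B'\ne\emptyset\qquad\text{or}\qquad U\cap U'\supset\{0,g,\dots,Hg\}\ \text{ for some }g\in\Gamma.$$
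For the views at $x$ and $y$, the second condition says that $h(x,y)>H$. So by Lemma 6(i), $E_{n,H}$ holds exactly when the views at any two points, possibly equal, are compatible.

Hence $E_{n,H}$ is the union of the events
$$E_{n,\mathcal L}=\bigcap_{x\in X}\{\text{the view at }x\text{ belongs to }\mathcal L\},$$
where $\mathcal L$ ranges over the maximal families of mutually compatible views. This finite list of families does not depend on $n$. Discard the families that omit some shape entirely, since their events are empty. It suffices to show that $\operatorname{cost}(E_{n,\mathcal L})/n^\kappa$ has a finite limit for each remaining $\mathcal L$.

By maximality, $\mathcal L$ is closed under enlarging $B$ within $U$. So the condition at $x$ is increasing and has cost $O_H(1)$. If $x\notin\mathcal N(M)$, Lemma 6(ii) shows that any view at $x$ is compatible with all views. By maximality, the condition at such an $x$ always holds.

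*Tiling.* Fix a large integer $L$. For each $\kappa$-dimensional face $F$, fix a fundamental parallelepiped of $V_F\cap\mathbb Z^D$. Tile the affine hull of $nF$ by lattice translates of its $L$-fold dilate. Keep the tiles that lie in $nF$ at distance at least $\sqrt n$ from its relative boundary. There are $(c_FL^{-\kappa}+o(1))n^\kappa$ of them, where $c_F$ is the relative lattice volume of $F$.

The *block* of a kept tile consists of the points $x\in X$ within $M$ of the affine hull whose orthogonal projection lies in the tile, more than $M$ from its boundary. Distinct blocks are more than $2M$ apart; for different faces this follows from Lemma 5(ii). So the conditions on distinct blocks are independent.

By Lemma 5(ii) again, all blocks for $F$, together with their $M$-neighbourhoods in $X$, are translates of one configuration that does not depend on $n$. The conditions on all the blocks therefore have total cost $(\theta_L+o(1))n^\kappa$, for some finite $\theta_L$.

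Only $O_H(n^\kappa/L)+o(n^\kappa)$ points of $\mathcal N(M)$ lie in no block. Harris's inequality now gives
$$\theta_L-o(1)\le\frac{\operatorname{cost}(E_{n,\mathcal L})}{n^\kappa}\le\theta_L+O_H(1/L)+o(1).$$
The upper and lower limits are finite and differ by $O_H(1/L)$. Since $L$ is arbitrary, they are equal. ∎

By Lemmas 10 and 11, $\operatorname{cost}(E_n)/n^\kappa$ has a finite limit $\gamma$ when $P$ is not critical. By (4), $\gamma>0$. This completes the proof of Theorem 1. ∎

## 7. Examples

*Proof of Proposition 2.* Clearly $\kappa\le D-1$. If $(P^u,P^{-u})$ satisfies (1) with $\kappa\ge1$, then $u\ne0$ and $u$ vanishes on the $(2\kappa+1)$-dimensional space $V_F+V_G$. So critical polytopes have $D\ge2\kappa+2$.

The antipodal pairs of $Q\times[0,1]^j$ are the products of antipodal pairs of the two factors. Such a product is transversal exactly when the pair in $Q$ is transversal and the faces of the cube are vertices. In particular, $\kappa(Q\times[0,1]^j)=\kappa(Q)$.

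Let $k\ge1$, and let $Q$ be a lattice simplex of dimension $k+1$. Its transversal pairs consist of disjoint faces, so they have $\dim F+\dim G\le k$. A facet and the opposite vertex form such a pair. Hence $Q\times[0,1]^j$ has $\kappa=k$ for every $j\ge0$. It is not critical, since Lemma 4 would then give a transversal pair with both dimensions equal to $k$.

For the critical examples, take the $(2k+1)$-dimensional lattice polytope
$$Q=\Big\{x\in[0,2]^{2k+2}:\sum x_i=2k+1\Big\}.$$
For $k=1$ this is a truncated tetrahedron. Let $u=\sum w_ix_i$, with the coordinates ordered so that $w_1\ge\dots\ge w_{2k+2}$. The direction spaces of $Q^u$ and $Q^{-u}$ consist of the zero-sum vectors supported, respectively, on
$$I=\{i:w_i=w_{k+1}\}\qquad\text{and}\qquad J=\{i:w_i=w_{k+2}\}.$$
Either $I=J$, and the pair is not transversal, or $I$ and $J$ are disjoint and have at most $k+1$ elements each. So $\kappa(Q)\le k$.

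The functional $x_1+\dots+x_{k+1}$ gives a transversal pair with both dimensions equal to $k$. Multiplying this pair by antipodal edges of a cube gives (1). So $Q\times[0,1]^j$ is critical, with $\kappa=k$, for every $j\ge1$. ∎

**The standard triangle.** Each edge forms a transversal pair with the opposite vertex, so $\Delta_n=0$ forces every boundary lattice point into $A$. In barycentric coordinates, a sum $(k_1,k_2,k_3)$ has total $2n$, and after reordering $k_1,k_2\le n$. It equals $(k_1,0,n-k_1)+(0,k_2,n-k_2)$, a sum of two boundary points. Thus $\rho_n^{s,0}=0$ for all $s\ge1$.

## 8. Proof of Theorem 3

**(a)** If $P$ is centrally symmetric, then $X$ is a translate of $-X$, so $|X+X|=|X-X|$. Hence $A$ is sum-dominant exactly when $\Delta_n>S_n$. By Theorem 1(a),
$$\rho_n=\sum_{2d>s}\rho^{s,d}+O(e^{-cn}),$$
and the sum is positive.

**(b)** By the equality case of the Brunn–Minkowski inequality, $\operatorname{vol}(P-P)>\operatorname{vol}(2P)$. Fix $\varepsilon>0$ so that $K=(1-\varepsilon)(P-P)$ still has larger volume than $2P$.

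Let $k=(1-\varepsilon)n(p-q)$ be a lattice point of $nK$, with $p,q\in P$. Then $nP\cap(nP+k)$ contains $(1-\varepsilon)np+\varepsilon nP$. So $k$ has at least $cn^D$ representations.

By (3), outside an event of probability $e^{-cn^D}$, all these $k$ lie in $A-A$. In that case
$$|A-A|\ge|nK\cap\mathbb Z^D|>|2nP\cap\mathbb Z^D|\ge|A+A|.$$
Conversely, an edge of $nP$ contains an affine copy of Conway's sum-dominant set $\{0,2,3,4,7,11,12,14\}$. So $\rho_n\ge2^{-|X|}\ge e^{-Cn^D}$.

**(c)** For $f,g:\{0,1\}^m\to\mathbb R$ and $z\in\{0,1,2\}^m$, put
$$(f*g)(z)=\max_{x+y=z}\big(f(x)+g(y)\big),\qquad \Phi(f,g)=\sum_z\big(2\,f*g-f*f-g*g\big)(z).$$
When $f$ and $g$ take nonnegative integer values, define
$$W(f,g)=\{(x,t)\in\{0,1\}^m\times\mathbb Z:-f(\mathbf1-x)\le t\le g(x)\}.$$
Each $x$ is a vertex of the cube, so $W=W(f,g)$ is the set of all lattice points of its convex hull.

Every fibre of $W$ is an interval containing $0$. So the fibre of $W+W$ over $z$, and the fibre of $W-W$ over $z-\mathbf1$, are respectively the integer intervals
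$$[-(f*f)(\mathbf2-z),\ (g*g)(z)]\qquad\text{and}\qquad[-(f*g)(\mathbf2-z),\ (f*g)(z)].$$
Summing their sizes gives $|W-W|-|W+W|=\Phi(f,g)$.

Let $\chi$ be the sum of the coordinates modulo $7$. In $\mathbb Z/7\mathbb Z$, take $U=\{1,2,4\}$ and $U'=U\cup\{0\}$. Both $U+U$ and $U+U'$ are the set of nonzero residues, while $U'+U'$ is the whole group. Let $f$ and $g$ be the indicators of $\chi\in U$ and $\chi\in U'$.

If $z$ has at least six coordinates equal to $1$, then $\chi(x)$ takes every value over the decompositions $z=x+y$. The summand of $\Phi(f,g)$ is then $-1$ if $\chi(z)=0$, and $0$ otherwise. Only $O(m^52^m)$ points $z$ have fewer than six such coordinates, and their summands are bounded. At least $3^{m-3}$ points have $\chi(z)=0$, since the last three coordinates can produce any residue. So we can fix a large $m$ with $\Phi(f,g)<0$.

On the other hand, $\Phi(0,g)>0$. Indeed, all its summands are nonnegative, and the summand at $z=x+y$ is positive when $xy$ is an edge of the cube with $g(x)\ne g(y)$.

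The function $t\mapsto\Phi(tf,g)$ is continuous and piecewise linear, with rational coefficients and breakpoints. It therefore has a rational zero $a/b\in(0,1)$, with $a,b$ positive integers. By homogeneity, $\Phi(af,bg)=0$, so $W(af,bg)$ is balanced.

A central symmetry of this set would exchange the fibres over $x$ and $\mathbf1-x$, and would force $bg-af$ to be constant. But $bg-af$ equals $b$ where $\chi=0$, and equals $0$ where $\chi=3$. So the convex hull of $W(af,bg)$ is the required polytope. ∎
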